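# A short proof of the semirandom pointwise ergodic theorem for commuting transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frantzikinakis, Lesigne and Wierdl proved that the averages $\frac1K\sum_{r\le K}f(T^rx)\,g(S^{a_r}x)$ converge almost everywhere when $T$ and $S$ commute and $(a_r)$ is obtained by selecting each integer $n$ with probability $n^{-a}$, where $0<a<1/14$. We give a short, self-contained proof that works for all $0<a<1/2$. A single application of the Cauchy–Schwarz inequality, over a tiling of the plane, replaces their iterated van der Corput argument. The same proof gives convergence along two independent random sequences in a range of parameters.

## 1. Introduction

Fix $a\in(0,1)$ and put $\sigma_n=n^{-a}$. Let $X_1,X_2,\dots$ be independent $\{0,1\}$-valued random variables with $\mathbb P(X_n=1)=\sigma_n$. Let $a_1<a_2<\cdots$ be the integers $n$ with $X_n=1$.

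A *system* is a probability space $(X,\mathcal X,\mu)$ with two commuting measure preserving maps $T,S$, not necessarily invertible. We write $Tf=f\circ T$. The conditional expectations on the invariant $\sigma$-algebras are denoted by
$$\tilde f=\mathbb E(f\mid\mathcal I(T)),\qquad \tilde g=\mathbb E(g\mid\mathcal I(S)).$$

**Theorem 1.** *Let $0<a<1/2$. Almost surely the following holds: for every system and all $f,g\in L^\infty(\mu)$,*
$$\lim_{K\to\infty}\frac1K\sum_{r=1}^K f(T^rx)\,g(S^{a_r}x)=\tilde f(x)\,\tilde g(x)\qquad\text{for $\mu$-almost every }x.$$

### Previous results

For $a<1/14$ this is the main theorem of Frantzikinakis, Lesigne and Wierdl [6, Theorem 1.1]. In [7, Theorem C] they reached $a<1/2$, and allowed more general probabilities, in the special case $T=S$. They also announced the extension to commuting transformations there, deferring the proof to a later paper. I know of no published proof of that extension.

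The 2026 paper of Donoso, Mondal and Saavedra-Araya [4] still records $1/14$ for commuting transformations. It adapts the strategy of Frantzikinakis, Lesigne and Wierdl to certain dependent variables $X_n$, again for $a<1/14$. To my knowledge, the proof in [6] is therefore the simplest one available for commuting transformations.

### What is new

The proof in [6] applies van der Corput's inequality twice. This produces a fivefold sum of correlations, each involving four centred variables and three indicator functions. The proof needs a moment estimate for that sum, another moment lemma for products of pairs, and a Borel–Cantelli lemma in density. It also needs a separate convergence theorem for the averages of $f(T^{X_1+\dots+X_n}x)$.

None of these steps appears below. We view the pair of exponents of $T$ and $S$ as a monotone path in the plane, tile the plane by rectangles, and apply Cauchy–Schwarz once. Three observations make this work.

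1. A monotone path meets few rectangles.
2. Two points in the same rectangle have few possible differences. For each fixed difference, the correlation sum is controlled by one trigonometric polynomial.
3. The rectangle containing the $n$-th point is known before $X_n$ is revealed, so that polynomial is a martingale sum.

No information about the gaps or local statistics of $(a_r)$ is needed. The only limit theorems used for Theorem 1 are Birkhoff's theorem, the strong law of large numbers and the Borel–Cantelli lemma.

The complete proof is in Sections 2–4. Section 5 gives two by-products: the second convergence theorem of [6], which has a separate proof there, and a new result for two independent random sequences.

### Borrowed ideas

Splitting $X_n$ into its mean and a centred part, and treating the mean with coboundaries, comes from [6]. Random trigonometric polynomials are used in [6, Section 3] for averages with equal iterates, following Bourgain.

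Krause and Zorin-Kranich [9], working with modulated single averages, replace $X_1+\dots+X_n$ by $1+X_1+\dots+X_{n-1}$ and apply martingale concentration to pair correlations. We do the same, and our summation by parts is also the one they use. Lemma 2 is an instance of Calderón's transference [2], and Lemma 3 is the usual exponential martingale bound, as in [8]. Both are proved here.

## 2. Notation and two standard inequalities

From now on $0<a<1/2$. Put
$$Y_n=X_n-\sigma_n,\qquad W_N=\sum_{n\le N}\sigma_n\sim\frac{N^{1-a}}{1-a},\qquad k_n=1+X_1+\dots+X_{n-1},$$
where $\sim$ means that the ratio tends to $1$. The sequence $(k_n)$ is nondecreasing, $1\le k_n\le n$, and $k_{a_r}=r$. Constants implied by $\ll$ may depend on $a$ and on the random sequence, but not on $N$, the system or the functions.

The strong law says that if $Z_n\in[0,1]$ are independent and $\sum\mathbb EZ_n=\infty$, then $\sum_{n\le N}Z_n\sim\sum_{n\le N}\mathbb EZ_n$ almost surely. Applied to $X_n$ and to $\sigma_nX_n$, it gives almost surely
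$$\sum_{n\le N}X_n\sim W_N,\qquad \sum_{n\le N}\sigma_nX_n\ll N^{1-2a}.\tag{1}$$
Since $Y_n^2\le|Y_n|\le X_n+\sigma_n$, it follows that
$$k_N\ll N^{1-a},\qquad\sum_{n\le N}Y_n^2\ll N^{1-a},\qquad \sum_{n\le N}\sigma_nY_n^2\ll N^{1-2a}.\tag{2}$$

**Lemma 2.** *Let $(p_m,q_m)$ be finitely many points of $\{1,\dots,Q\}^2$, and let $c_m\in\mathbb R$. In any system, if $|F|,|G|\le1$, then*
$$\Big|\sum_m c_m\int T^{p_m}F\cdot S^{q_m}G\,d\mu\Big|\le 2D,\qquad\text{where}\quad D=\max_{z^{2Q}=w^{2Q}=1}\Big|\sum_m c_mz^{p_m}w^{q_m}\Big|.$$

*Proof.* Compose the $m$-th integrand with $T^{Q-p_m}$. The sum becomes $\int T^QF\cdot\Phi\,d\mu$, where $\Phi=\sum_mc_mT^{Q-p_m}S^{q_m}G$. So it suffices to show that $\|\Phi\|_2\le2D$.

On $\ell^2\big((\mathbb Z/2Q\mathbb Z)^2\big)$ consider the operator
$$A\varphi(i,l)=\sum_mc_m\,\varphi(i+Q-p_m,\;l+q_m).$$
The characters $(i,l)\mapsto z^{-i}w^l$ form an orthogonal eigenbasis, with eigenvalues $z^{-Q}\sum_mc_mz^{p_m}w^{q_m}$. Hence $\|A\|=D$.

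Take $\varphi(i,l)=G(T^iS^lx)$ for $0\le i,l<2Q$. When $0\le i,l<Q$ there is no wrap-around, so $A\varphi(i,l)=\Phi(T^iS^lx)$ because $T$ and $S$ commute. Therefore
$$\sum_{0\le i,l<Q}|\Phi(T^iS^lx)|^2\le D^2\|\varphi\|^2\le4Q^2D^2.$$
Integrating in $x$ gives $\|\Phi\|_2^2\le4D^2$. ∎

**Lemma 3.** *For each $n\le N$, let $c_n$ be a complex-valued function of $X_1,\dots,X_{n-1}$ with $|c_n|\le1$. Let $t\ge1$. Then, with probability at least $1-4e^{-t}$,*
$$\Big|\sum_{n\le N}c_nY_n\Big|\le\frac1t\sum_{n\le N}\sigma_n|c_n|^2+2t^2.$$

*Proof.* Since $e^y\le1+y+y^2$ on $[-1,1]$, we have $\mathbb Ee^{sY_n}\le1+s^2\sigma_n\le e^{s^2\sigma_n}$ for $s\in[-1,1]$. If the $c_n$ are real, integrating out $X_N,X_{N-1},\dots,X_1$ in turn gives
$$\mathbb E\exp\Big(\frac1t\sum c_nY_n-\frac1{t^2}\sum\sigma_nc_n^2\Big)\le1.$$
By Markov's inequality, $\sum c_nY_n\le t^{-1}\sum\sigma_nc_n^2+t^2$ outside an event of probability at most $e^{-t}$. For complex $c_n$, apply this to $\pm\operatorname{Re}c_n$ and $\pm\operatorname{Im}c_n$. ∎

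## 3. The main estimate

**Proposition 4.** *Let $\varepsilon=(1-2a)/4$. Almost surely the following holds. For every system and all real $f,g$ with $|f|,|g|\le1$, the functions $u_n=T^{k_n}f\cdot S^ng$ satisfy*
$$\Big\|\sum_{n\le N}Y_nu_n\Big\|_2^2\ll N^{2-2a-\varepsilon}.$$

*Proof.* The left side is at most $N^2$, so we may assume that $N$ is large. Put
$$t=N^\varepsilon,\qquad H=t,\qquad M=tN^a.$$

**Tiling.** Tile the plane by the rectangles $[iH,(i+1)H)\times[lM,(l+1)M)$ with $i,l\in\mathbb Z$. Both coordinates of the points $(k_n,n)$, $n\le N$, are nondecreasing. By (2), the number of rectangles containing such a point is therefore at most
$$1+\frac{k_N}H+\frac NM\ll\frac NM.$$

For integers $0\le j<H$ and $1\le d<M$, let $E_{j,d}$ be the set of pairs $(m,n)$, with $1\le m<n\le N$, such that $(k_m,m)$ and $(k_n,n)$ lie in the same rectangle and
$$k_n-k_m=j,\qquad n-m=d.$$
There are at most $2HM$ of these sets, and they partition the pairs $m<n$ that share a rectangle.

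Group the terms $Y_nu_n$ by rectangle, apply Cauchy–Schwarz to the sum over rectangles, and expand the squares:
$$\Big\|\sum_{n\le N}Y_nu_n\Big\|_2^2\ll\frac NM\Bigg(\sum_{n\le N}Y_n^2+\sum_{j,d}\Big|\sum_{(m,n)\in E_{j,d}}Y_mY_n\int u_mu_n\,d\mu\Big|\Bigg).\tag{3}$$

**Removing the system.** For $(m,n)\in E_{j,d}$ we have
$$u_mu_n=T^{k_m}(f\cdot T^jf)\cdot S^m(g\cdot S^dg).$$
The two functions in parentheses depend only on $j$ and $d$. By Lemma 2 with $Q=N$, the $(j,d)$ term in (3) is at most $2\max_{z^{2N}=w^{2N}=1}|P_{j,d}(z,w)|$, where
$$P_{j,d}(z,w)=\sum_{(m,n)\in E_{j,d}}Y_mY_n\,z^{k_m}w^m.$$

**Concentration.** We can write $P_{j,d}(z,w)=\sum_{n\le N}c_nY_n$, where $c_n=Y_{n-d}\,z^{k_{n-d}}w^{n-d}$ if $(n-d,n)\in E_{j,d}$, and $c_n=0$ otherwise. Since $d\ge1$ and $k_n$ does not involve $X_n$, the coefficient $c_n$ depends only on $X_1,\dots,X_{n-1}$. By Lemma 3, outside an event of probability at most $4e^{-t}$,
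$$|P_{j,d}(z,w)|\le\frac1t\sum_{(m,n)\in E_{j,d}}\sigma_nY_m^2+2t^2.\tag{4}$$
There are at most $8N^4$ choices of $(j,d,z,w)$, and $\sum_NN^4e^{-N^\varepsilon}<\infty$. By Borel–Cantelli, almost surely (4) holds for all large $N$ and all these choices. This event does not involve the system or the functions.

Now insert (4) into (3). Each $m$ is paired with fewer than $M$ values of $n$, and $\sigma_n\le\sigma_m$ for each of them. Using (2), we obtain
$$\Big\|\sum_{n\le N}Y_nu_n\Big\|_2^2\ll\frac NM\Big(N^{1-a}+\frac MtN^{1-2a}+HMt^2\Big)=\frac{2N^{2-2a}}t+NHt^2.\tag{5}$$
Finally, $NHt^2=N^{1+3\varepsilon}=N^{2-2a-\varepsilon}$. ∎

## 4. Proof of Theorem 1

Fix a realization of $(X_n)$ for which (1) and Proposition 4 hold, and take any system. If $g$ is $S$-invariant, the assertion is Birkhoff's theorem for $T$. By bilinearity, we may thus assume that $f,g$ are real, $|f|,|g|\le1$ and $\tilde g=0$.

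Let $u_n=T^{k_n}f\cdot S^ng$. For $N=a_K$ we have $W_N\sim K$ by (1), and
$$\sum_{r\le K}T^rf\cdot S^{a_r}g=\sum_{n\le N}X_nu_n=\sum_{n\le N}Y_nu_n+\sum_{n\le N}\sigma_nu_n.$$
It suffices to show that both sums on the right are $o(W_N)$ almost everywhere as $N\to\infty$.

**The first sum.** Fix an integer $p>1/\varepsilon$ and let $N_i=i^p$. Proposition 4 gives
$$\sum_i\Big\|\frac1{W_{N_i}}\sum_{n\le N_i}Y_nu_n\Big\|_2^2\ll\sum_ii^{-p\varepsilon}<\infty,$$
which proves the claim along $(N_i)$. Between $N_i$ and $N_{i+1}$ the sum changes by at most $\sum_{N_i<n\le N_{i+1}}(X_n+\sigma_n)$. This is $o(W_{N_i})$ by (1), since $W_{N_{i+1}}\sim W_{N_i}$.

**The second sum.** Suppose first that $g=h-Sh$ with $h$ bounded. Since $k_{n+1}=k_n$ unless $X_n=1$,
$$|\sigma_{n+1}T^{k_{n+1}}f-\sigma_nT^{k_n}f|\le(\sigma_n-\sigma_{n+1})+2\sigma_nX_n.$$
Summation by parts and (1) give
$$\Big|\sum_{n\le N}\sigma_nT^{k_n}f\cdot S^n(h-Sh)\Big|\le\|h\|_\infty\Big(3+2\sum_{n\le N}\sigma_nX_n\Big)=o(W_N).\tag{6}$$

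For general $g$, recall that for any sequence $(s_n)$ in a normed space,
$$\bar s_N:=\frac1N\sum_{n\le N}s_n\to s\quad\Longrightarrow\quad\frac1{W_N}\sum_{n\le N}\sigma_ns_n\to s.\tag{7}$$
Indeed, $\sum_{n\le N}\sigma_ns_n=N\sigma_N\bar s_N+\sum_{n<N}n(\sigma_n-\sigma_{n+1})\bar s_n$, and these coefficients are nonnegative with sum $W_N\to\infty$.

Put $g_L=\frac1L\sum_{l=1}^LS^lg$. Then $g-g_L$ has the form $h-Sh$ with $h$ bounded. By (6), (7) and Birkhoff's theorem, almost everywhere
$$\limsup_{N\to\infty}\frac1{W_N}\Big|\sum_{n\le N}\sigma_nu_n\Big|\le\lim_{N\to\infty}\frac1{W_N}\sum_{n\le N}\sigma_nS^n|g_L|=\mathbb E\big(|g_L|\;\big|\;\mathcal I(S)\big).$$
The right side has integral $\|g_L\|_1$, which tends to $\|\tilde g\|_1=0$ as $L\to\infty$. So the left side vanishes almost everywhere. This proves Theorem 1. ∎

## 5. Two by-products

### Equal iterates

Proposition 4 also holds for $u_n=T^nf\cdot S^ng$. Keep the same sets $E_{j,d}$. For $(m,n)\in E_{j,d}$ we now have
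$$u_mu_n=T^m(f\cdot T^df)\cdot S^m(g\cdot S^dg).$$
Lemma 2 bounds the $(j,d)$ term in (3) by $2\max|P_{j,d}(1,zw)|$, which is covered by (4).

As in Section 4, $W_N^{-1}\sum_{n\le N}Y_nu_n\to0$ in $L^2$ and almost everywhere. By (7), if $\frac1N\sum_{n\le N}T^nf\cdot S^ng$ converges in either sense, then $\frac1K\sum_{r\le K}T^{a_r}f\cdot S^{a_r}g$ converges in the same sense to the same limit. The former averages converge in $L^2$ by [3], and almost everywhere by [1] when $T$ and $S$ are powers of one transformation. This recovers [6, Theorem 1.4] in its full range $a<1/2$.

### Nonlinear iterates of $T$

The authors of [6] note that their argument relies on the linearity of the iterates of $T$, and that it does not seem to apply to two independent random sequences. Our argument uses only the monotonicity and the size of those iterates.

**Theorem 5.** *Let $0<a<1/2$ and $\alpha\ge1$ satisfy $\alpha+\frac1{1-a}<3$. Fix a nondecreasing sequence of positive integers $b_r=O(r^\alpha)$. Almost surely, for every system and all $f,g\in L^\infty(\mu)$,*
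$$\frac1K\sum_{r\le K}T^{b_r}f\cdot\big(S^{a_r}g-\tilde g\big)\to0\qquad\text{almost everywhere}.$$

*Proof.* Redefine $k_n=b_{1+X_1+\dots+X_{n-1}}$, and allow implied constants to depend on $(b_r)$. As before, $k_n$ is nondecreasing, depends only on $X_1,\dots,X_{n-1}$, and satisfies $k_{n+1}=k_n$ unless $X_n=1$. Now $k_{a_r}=b_r$ and $k_N\ll N^\gamma$, where $\gamma=\alpha(1-a)$.

The hypothesis says that $\varepsilon:=(2-3a-\gamma)/4$ is positive. Run the proof of Proposition 4 with
$$t=N^\varepsilon,\qquad H=tN^{\gamma+a-1},\qquad M=tN^a,\qquad Q=N^2.$$
This $Q$ is admissible for large $N$, because $\alpha<2$ gives $k_N\le b_N\le N^2$. The number of occupied rectangles is still $\ll N/M$, and the number of choices of $(j,d,z,w)$ is still polynomial in $N$. Hence (5) holds, and its last term is
$$NHt^2=N^{\gamma+a+3\varepsilon}=N^{2-2a-\varepsilon}.$$
The estimates of the two sums in Section 4 now apply without change to $g-\tilde g$. ∎

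**Corollary 6.** *Let $(a_r)$ and $(a'_r)$ be independent random sequences with selection probabilities $n^{-a}$ and $n^{-a'}$. Suppose that $a,a'\in(0,1)$ and*
$$\frac1{1-a}+\frac1{1-a'}<3,$$
*as holds whenever $a,a'<1/3$. Almost surely, for every system and all $f,g\in L^\infty(\mu)$,*
$$\frac1K\sum_{r\le K}T^{a'_r}f\cdot S^{a_r}g\to\tilde f\,\tilde g\qquad\text{almost everywhere}.$$

*Proof.* The hypothesis forces $a,a'<1/2$. Almost surely $a'_r=O(r^{1/(1-a')})$, by (1) for the primed sequence. Also, Theorem 1 with its first function equal to $1$ shows that almost surely, in every system, $\frac1K\sum_{r\le K}T^{a'_r}f\to\tilde f$ almost everywhere.

Condition on such a sequence $(a'_r)$ and apply Theorem 5 with $b_r=a'_r$. The events used in its proof are (1) and the validity of (4) for all large $N$. These are jointly measurable in the two sequences, so Fubini's theorem finishes the proof. ∎

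The problem of two independent random sequences is Problem 33 in [5], and it is described as largely open in [4]. Corollary 6 settles it in the stated range. The present argument does not reach $a\ge1/2$ in Theorem 1, where convergence is also expected [6].

## References

1. J. Bourgain, *Double recurrence and almost sure convergence*, J. Reine Angew. Math. 404 (1990), 140–161.
2. A. P. Calderón, *Ergodic theory and translation-invariant operators*, Proc. Nat. Acad. Sci. USA 59 (1968), 349–353.
3. J.-P. Conze and E. Lesigne, *Théorèmes ergodiques pour des mesures diagonales*, Bull. Soc. Math. France 112 (1984), 143–175.
4. S. Donoso, S. Mondal and V. Saavedra-Araya, *Ergodic averages for commutative transformations along return times*, arXiv:2601.16188 (2026).
5. N. Frantzikinakis, *Some open problems on multiple ergodic averages*, Bull. Hellenic Math. Soc. 60 (2016), 41–90; arXiv:1103.3808.
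6. N. Frantzikinakis, E. Lesigne and M. Wierdl, *Random sequences and pointwise convergence of multiple ergodic averages*, Indiana Univ. Math. J. 61 (2012), 585–617; arXiv:1012.1130.
7. N. Frantzikinakis, E. Lesigne and M. Wierdl, *Random differences in Szemerédi's theorem and related results*, J. Anal. Math. 130 (2016), 91–133; arXiv:1307.1922.
8. D. A. Freedman, *On tail probabilities for martingales*, Ann. Probab. 3 (1975), 100–118.
9. B. Krause and P. Zorin-Kranich, *A uniform random pointwise ergodic theorem*, arXiv:1708.05022 (2017).
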